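# A short proof that Arnoux–Rauzy words are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé and Puzynina proved that the substitutions fixing an Arnoux–Rauzy word are the powers of a single substitution. We give a short proof from the definitions. The general case reduces to that of characteristic words because substitutions preserve the relation "is a tail of". The characteristic case, due to Krieger, follows from a count of return words.

## 1. Introduction

Let $A$ be an alphabet with $d\ge 2$ letters. A *substitution* is a non-erasing morphism $A^*\to A^*$. The *stabilizer* $\operatorname{Stab}(x)$ of $x\in A^{\mathbb N}$ is the monoid of substitutions $\sigma$ with $\sigma(x)=x$. The word $x$ is *rigid* if this monoid is generated by one element.

Let $L$ be the *language* of $x$, that is, its set of finite factors. A word $u$ is *left special* if $au\in L$ for at least two letters $a$. *Right special* words are defined symmetrically, and *bispecial* means both. We call $x$ an *Arnoux–Rauzy word*, or *strict episturmian word* [1, 5], if

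- $L$ is closed under reversal, and
- for each $n\ge0$ there is exactly one left special word $u$ of length $n$, and $au\in L$ for all $a\in A$.

For $d=2$ these are the Sturmian words.

**Theorem** (Berthé–Puzynina [4, Theorem 3.1]). *For every Arnoux–Rauzy word $x$ there is a substitution $\rho$ such that $\operatorname{Stab}(x)=\{\rho^m: m\ge 0\}$. In particular, Arnoux–Rauzy words generated by substitutions are rigid.*

**Previous work.** The Sturmian case is due to Séébold [14], Richomme and Séébold [13], and Rao and Wen [11]. Krieger [10, Theorem 15] proved the theorem for characteristic Arnoux–Rauzy words. Berthé, Dolce, Durand, Leroy and Perrin [2] showed that two primitive substitutions fixing the same Arnoux–Rauzy word have a common power.

To my knowledge, the only previous proof of the full theorem is that of [4]. It uses Krieger's theorem, the common power theorem, the structure theory of episturmian morphisms [5, 8], and their normal forms [7]. Its main step is that, for episturmian morphisms, $\sigma^n=\tau^m$ with $n\ge m\ge1$ forces $\sigma$ to be a left divisor of $\tau$. This step takes up Sections 4 and 5 of [4], which analyse how powers of normal forms are normalized and then treat the resulting cases in eight lemmas.

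**What is new.** The contribution is the proof. Section 3 deduces the theorem from the characteristic case in three short steps, and identifies the generator $\rho$ explicitly. It replaces both the common power theorem and the whole normal form analysis. Section 4 proves the characteristic case directly, so no outside result is assumed. In particular, we use no episturmian monoid, directive words or primitivity.

**Borrowed ideas.** The chains of conjugate substitutions in Section 2 are classical [14, 12]; see also [3]. Conjugation is combined with Krieger's theorem in [4, Lemma 3.4] to show that stabilizers are commutative. In Section 4, the shape of the Rauzy graph goes back to [1] and the number of return words to [9]. Comparing return words to nested prefixes is Durand's method [6], and return words were applied to stabilizers in [2].

## 2. Preliminaries

Fix an Arnoux–Rauzy word $x$ with language $L$. Let $S$ be the shift, which deletes the first letter of an infinite word. The *tails* of $y$ are the words $S^ny$, $n\ge0$.

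### The language

By reversal, there is exactly one right special word of each length, and it extends to the right by every letter. So $L$ has $(d-1)n+1$ words of length $n$, and *no word with language $L$ is eventually periodic*.

Every $u\in L$ extends arbitrarily far to the right within $L$, hence also to the left, by reversal. So *$u$ occurs infinitely often in every word with language $L$*.

Prefixes of left special words are left special. The left special words are therefore the prefixes of a single infinite word $c$, the *characteristic word*.

Two occurrences of a factor $u$ in $x$ begin distinct tails, whose longest common prefix is right special. Thus every word of $L$ is a prefix of a right special word and, by reversal, a suffix of a left special word. So *$c$ has language $L$*. The same argument in $c$, with one of the two occurrences at position $0$, shows that *there are arbitrarily long bispecial words*.

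### Substitutions

The *incidence matrix* $M_\sigma$ has as its $(b,a)$ entry the number of occurrences of $b$ in $\sigma(a)$. It determines the lengths $|\sigma(a)|$, and $M_{\sigma\tau}=M_\sigma M_\tau$. The *mirror* $\tilde\sigma$ sends each letter $a$ to the reversal of $\sigma(a)$, and $\widetilde{\sigma\tau}=\tilde\sigma\tilde\tau$. We use the following observation repeatedly.

**(U)** *If $\sigma$ and $\tau$ fix the same word with language $L$, and $|\sigma(a)|=|\tau(a)|$ for all $a\in A$, then $\sigma=\tau$.*

Indeed, every letter $a$ occurs in that word, and $\sigma(a)$ and $\tau(a)$ occupy the same positions in it.

### Chains of conjugates

Write $\tau\to\tau'$ if there is a letter $b$ with $\tau(a)\,b=b\,\tau'(a)$ for all $a\in A$. In other words, all letter images under $\tau$ begin with $b$, and $\tau'$ is obtained by moving this letter to the end of each image. Then $M_\tau=M_{\tau'}$, and $\tau(y)=b\,\tau'(y)$ for every infinite word $y$.

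Let $\sigma$ fix a word $z$ with language $L$. Starting from $\sigma$, follow arrows forwards and backwards for as long as possible. For every $\tau$ met in this way, $\tau(z)$ shares a tail with $\sigma(z)=z$. No $\tau$ is met twice, for then $\tau(z)$ would be periodic and $z$ eventually periodic. Only finitely many substitutions have a given incidence matrix, so we obtain a finite sequence
$$\sigma_0\to\sigma_1\to\dots\to\sigma_N\qquad(N\ge0)$$
containing $\sigma$. We call it the *chain* of $\sigma$. By construction,
$$\sigma_i(y)=S^i\sigma_0(y)\qquad(0\le i\le N,\ y\in A^{\mathbb N}).\tag{1}$$
By maximality, the words $\sigma_0(a)$ do not all end with the same letter, and the words $\sigma_N(a)$ do not all begin with the same letter.

**Lemma 1.** *We have $\sigma_0(c)=c$ and $\sigma_N=\tilde\sigma_0$. If $\sigma(c)=c$, then $\sigma=\sigma_0$.*

*Proof.* Each $\sigma_i$ maps $L$ into $L$: for $u\in L$, the word $\sigma_i(u)$ occurs infinitely often in $\sigma_i(z)$, which shares a tail with $z$.

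Choose letters $a,b$ such that $\sigma_0(a)$ and $\sigma_0(b)$ end with different letters. If $u$ is a prefix of $c$, then $au,bu\in L$. So $\sigma_0(u)$ is left special, hence a prefix of $c$. Thus $\sigma_0(c)=c$.

Since $L$ is closed under reversal, $\tilde\sigma_N$ also maps $L$ into $L$, and the same argument gives $\tilde\sigma_N(c)=c$. By (U), $\tilde\sigma_N=\sigma_0$. Finally, $\sigma_i(c)=S^ic\neq c$ for $i>0$. ∎

## 3. Proof of the theorem

We use the characteristic case, which is proved independently in Section 4.

**Proposition 2** (Krieger [10]). *There is a substitution $\varphi$ with $\operatorname{Stab}(c)=\{\varphi^n:n\ge0\}$.*

For infinite words, write $y\preceq z$ if $y=S^nz$ for some $n\ge0$, and $y\prec z$ if $y=S^nz$ for some $n\ge1$. The following properties are immediate.

- The relation $\preceq$ is transitive, and the result is strict if either step is strict.
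- Every substitution preserves $\preceq$ and $\prec$.
- If $y$ and $z$ are tails of the same word, then $y\preceq z$ or $z\prec y$.
- The relation $x\prec x$ is false, because $x$ is not periodic.

Let $\sigma\in\operatorname{Stab}(x)$. By Lemma 1 and Proposition 2, its chain runs from $\varphi^n$ to $\tilde\varphi^{\,n}$ for some $n\ge 0$. Since $\sigma(x)=x$, we obtain from (1) that
$$M_\sigma=M_\varphi^{\,n}\qquad\text{and}\qquad \tilde\varphi^{\,n}(x)\preceq x\preceq\varphi^n(x).\tag{2}$$
If $\sigma\ne\mathrm{id}$, then $n\ge1$ by (U).

We may assume $\operatorname{Stab}(x)\neq\{\mathrm{id}\}$. Then the set
$$G=\{n\ge1: x\preceq\varphi^n(x)\}$$
is nonempty. Let $g$ be its least element.

**Step 1: every element of $G$ is a multiple of $g$.** Let $n=k+g\in G$ with $k\ge1$. It suffices to show that $k\in G$.

Applying $\varphi^k$ to $x\preceq\varphi^g(x)$ shows that $\varphi^k(x)$ is a tail of $\varphi^n(x)$. So is $x$. Hence either $k\in G$ or $\varphi^k(x)\prec x$. In the second case, iterating $x\preceq\varphi^g(x)$ and $\varphi^k(x)\prec x$ gives
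$$x\preceq\varphi^{gk}(x)\prec x,$$
which is impossible.

**Step 2: some member of the chain of $\psi=\varphi^g$ fixes $x$.** By Lemma 1, this chain has the form $\psi=\psi_0\to\dots\to\psi_N=\tilde\psi$. Since $g\in G$, we have $x=S^j\psi(x)$ for some $j\ge0$.

Suppose $j>N$. Then $x\prec S^N\psi(x)=\tilde\psi(x)$, and so $x\prec\tilde\psi^{\,m}(x)$ for all $m\ge1$. Now apply (2) to any $\sigma\neq\mathrm{id}$ in $\operatorname{Stab}(x)$. By Step 1 its exponent is $n=gm$ with $m\ge1$, so
$$x\prec\tilde\psi^{\,m}(x)=\tilde\varphi^{\,n}(x)\preceq x,$$
which is impossible. Hence $j\le N$, and $\rho=\psi_j$ fixes $x$ by (1).

**Step 3: $\rho$ generates $\operatorname{Stab}(x)$.** Let $\sigma\in\operatorname{Stab}(x)$. By (2) and Step 1, there is an $m\ge0$ with $M_\sigma=M_\psi^{\,m}=M_{\rho^m}$. Both $\sigma$ and $\rho^m$ fix $x$, so $\sigma=\rho^m$ by (U). ∎

## 4. The characteristic case

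Let $w$ be a prefix of $c$. Cut $c$ at the start of every occurrence of $w$. The pieces are the *return words* to $w$, and we write $\mathcal R(w)$ for the set of them. For the empty word, $\mathcal R(\varepsilon)=A$.

If $r\in\mathcal R(w)$, then $w$ occurs in $rw$ exactly twice, as a prefix and as a suffix. In particular, $w$ is a prefix of $rrr\cdots$.

Put $\|\sigma\|=\sum_{a\in A}|\sigma(a)|$.

**Lemma 3.** *A bispecial word $w$ has exactly $d$ return words, and for every substitution $\sigma$,*
$$\sum_{r\in\mathcal R(w)}|\sigma(r)|=\|\sigma\|+(d-1)\,|\sigma(w)|.$$

*Proof.* Let $n=|w|$. Consider the Rauzy graph, whose vertices are the factors of length $n$. Each factor of length $n+1$ is an edge from its prefix to its suffix, labelled by its first letter. The vertex $w$ has $d$ incoming and $d$ outgoing edges, and every other vertex has one of each.

Reading $c$ gives a walk from $w$, with label $c$, that uses every edge and visits $w$ infinitely often. So the graph consists of $d$ cycles meeting only at $w$, and their labels are the return words. The labels are distinct, since a cycle with label $r$ can be read off from $rw$.

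The required sum therefore equals $T_{n+1}$, where
$$T_k=\sum_{u\in L,\ |u|=k}|\sigma(\text{first letter of }u)|.$$
We have $T_1=\|\sigma\|$. For $1\le k\le n$, each factor of length $k$ has one right extension, except the suffix of $w$ of length $k$, which has $d$. If $b_k$ is the first letter of this suffix, then $T_{k+1}=T_k+(d-1)|\sigma(b_k)|$. Since $w=b_n\cdots b_1$, the formula follows. ∎

The *cuts* of $\sigma(y)=\sigma(y_0)\sigma(y_1)\cdots$ are the starting positions of the blocks $\sigma(y_i)$.

**Lemma 4.** *Every $\sigma\in\operatorname{Stab}(c)$ is injective on infinite words. Moreover, there is a prefix $P_\sigma$ of $c$ whose occurrences in $c=\sigma(c)$ start exactly at the cuts.*

*Proof.* By Lemma 1, $\sigma$ is the first member of its chain. The letters moved along the chain form a word $P=P_\sigma$ such that
$$\sigma(y)=P\,\sigma_N(y)\qquad(y\in A^{\mathbb N}).\tag{3}$$

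Let $w$ be bispecial and put $W=\sigma(w)P$. By (3), $W$ is a prefix of $\sigma(c)=c$. For each letter $a$, some tail of $c$ begins with $wa$, and its image under $\sigma$ is a tail of $c$ beginning with $W\sigma_N(a)$. The words $\sigma_N(a)$ do not all begin with the same letter, so $W$ is bispecial.

Let $c=r_1r_2\cdots$ be the factorization into return words to $w$. In $c=\sigma(r_1)\sigma(r_2)\cdots$, an occurrence of $W$ starts at the beginning of every block $\sigma(r_i)$, by (3). The occurrences of $W$ starting in this block lie within $\sigma(r_i)W$, so their relative positions depend only on the word $r_i$.

Thus, for each of the $d$ words $r\in\mathcal R(w)$, the image $\sigma(r)$ splits in a fixed way into return words to $W$. Each $R\in\mathcal R(W)$ is used in these $d$ splittings, say $n_R\ge1$ times in all. Apply Lemma 3 to $(w,\sigma)$ and to $(W,\mathrm{id})$, and subtract:
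$$\sum_{R\in\mathcal R(W)}(n_R-1)|R|=\|\sigma\|-d-(d-1)|P|.\tag{4}$$

The right-hand side, call it $\Delta$, does not depend on $w$. If $\Delta>0$, then for every bispecial $w$ the word $W$ has a return word $R$ with $|R|\le\Delta$. Some single $R$ then serves for arbitrarily long $w$, so $c=RRR\cdots$ is periodic, a contradiction. Hence $\Delta=0$, and every $n_R$ equals $1$.

Now take $w=\varepsilon$, so that $W=P$. The $d$ nonempty words $\sigma(a)$ split into $d$ pieces in all, namely the $d$ return words to $P$. So $\sigma$ maps $A$ bijectively onto $\mathcal R(P)$.

For any infinite word $y$, each block $\sigma(y_i)$ of $\sigma(y)$ is therefore a return word to $P$, and it is followed by $P$, by (3). So the occurrences of $P$ in $\sigma(y)$ start exactly at the cuts. In particular $\sigma(y)$ determines its blocks, and hence determines $y$. ∎

*Proof of Proposition 2.* We may assume $\operatorname{Stab}(c)\ne\{\mathrm{id}\}$. Choose $\varphi\ne\mathrm{id}$ in $\operatorname{Stab}(c)$ with $P_\varphi$ as short as possible.

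Let $\tau\neq\mathrm{id}$ fix $c$. Then $P_\varphi$ is a prefix of $P_\tau$, so by Lemma 4 every cut of $\tau(c)$ is a cut of $\varphi(c)$. Hence each $\tau(a)$ is the image under $\varphi$ of a nonempty word, that is, $\tau=\varphi\tau'$ for some substitution $\tau'$. From $\varphi(\tau'(c))=c=\varphi(c)$ and injectivity we get $\tau'(c)=c$.

By (U), $|\varphi(b)|\ge2$ for some letter $b$. This letter occurs in $c=\tau'(c)$, hence in some $\tau'(a)$. So $\|\tau'\|<\|\tau\|$, and by induction on $\|\tau\|$, the substitution $\tau$ is a power of $\varphi$. ∎

## 5. Two remarks

**An example of the generator.** Let $c=01001010\cdots$ be the Fibonacci word, and write a substitution as the list of its letter images. Here $\varphi=(01,0)$. The word $x=0c$ is not a tail of $\varphi(x)=01c$, but $x=S^2\varphi^2(x)$. So $g=j=2$ in Section 3. The chain of $\varphi^2$ is
$$(010,01)\to(100,10)\to(001,01)\to(010,10),$$
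and $\operatorname{Stab}(0c)$ is generated by $\rho=(001,01)$.

**The definition.** The condition that left special words extend by *every* letter is implicit in [4], where Arnoux–Rauzy words are identified with strict episturmian words and have $(d-1)n+1$ factors of length $n$. It cannot be dropped, as Krieger's non-rigid episturmian words show [10, Section 5.3]. For example, insert a new letter $2$ before each letter of the Fibonacci word. The result satisfies the rest of the definition, but it is fixed by both $(2120,21,20)$ and $(120,1,202)$, which do not commute.

## References

1. P. Arnoux, G. Rauzy, Représentation géométrique de suites de complexité $2n+1$, *Bull. Soc. Math. France* 119 (1991), 199–215.
2. V. Berthé, F. Dolce, F. Durand, J. Leroy, D. Perrin, Rigidity and substitutive dendric words, *Internat. J. Found. Comput. Sci.* 29 (2018), 705–720.
3. V. Berthé, H. Goulet-Ouellet, Obstructions to return preservation for episturmian morphisms, arXiv:2404.08072.
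4. V. Berthé, S. Puzynina, On the rigidity of Arnoux-Rauzy words, arXiv:2205.07707.
5. X. Droubay, J. Justin, G. Pirillo, Episturmian words and some constructions of de Luca and Rauzy, *Theoret. Comput. Sci.* 255 (2001), 539–553.
6. F. Durand, A characterization of substitutive sequences using return words, *Discrete Math.* 179 (1998), 89–101.
7. A. Glen, F. Levé, G. Richomme, Directive words of episturmian words: equivalences and normalization, *RAIRO Theor. Inform. Appl.* 43 (2009), 299–319.
8. J. Justin, G. Pirillo, Episturmian words and episturmian morphisms, *Theoret. Comput. Sci.* 276 (2002), 281–313.
9. J. Justin, L. Vuillon, Return words in Sturmian and episturmian words, *RAIRO Theor. Inform. Appl.* 34 (2000), 343–356.
10. D. Krieger, On stabilizers of infinite words, *Theoret. Comput. Sci.* 400 (2008), 169–181.
11. H. Rao, Z.-Y. Wen, Invertible substitutions with a common periodic point, in *Recent Developments in Fractals and Related Fields*, Birkhäuser, 2010.
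12. G. Richomme, Conjugacy and episturmian morphisms, *Theoret. Comput. Sci.* 302 (2003), 1–34.
13. G. Richomme, P. Séébold, Completing a combinatorial proof of the rigidity of Sturmian words generated by morphisms, *Theoret. Comput. Sci.* 428 (2012), 92–97.
14. P. Séébold, On the conjugation of standard morphisms, *Theoret. Comput. Sci.* 195 (1998), 91–109.
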